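\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\BUC}{{\rm BUC}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Schauder estimates without the structure condition]{Schauder estimates in Hilbert spaces without the structure condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Schauder estimates along the directions of the noise for Kolmogorov equations of stochastic PDEs whose drift does not take values in the range of the noise. No ellipticity, controllability or H\"ormander condition is assumed. For Lipschitz drifts we find the optimal regularity of the datum. In particular, with the noise $(-A)^{-\gamma}dW$ the known estimate holds for all such drifts if and only if $\gamma\le1$. For smooth drifts and spatially smooth noise, as in the two-dimensional Navier--Stokes equations, every H\"older datum gains two derivatives. This fails as soon as the noise operator is outside some Schatten class.
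\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ and $U$ be real separable Hilbert spaces and let $W$ be a cylindrical Wiener process on $U$. We study the equation
\begin{equation}\label{spde}
dX(t,x)=\big[AX(t,x)+F(X(t,x))\big]dt+R\,dW(t),\qquad X(0,x)=x\in\X,
\end{equation}
where $A$ is linear, $F$ is nonlinear and $R\in\LL(U;\X)$. Its transition semigroup is $P(t)f(x):=\E[f(X(t,x))]$. If $N$ is the weak generator and $\lambda>0$, the Kolmogorov equation $\lambda u-Nu=f$ is solved by
\begin{equation}\label{u}
u(x):=\int_0^{+\infty}e^{-\lambda t}P(t)f(x)\,dt .
\end{equation}
The second order part of $N$ acts only along $H_R:=R(U)$. The basic question of Schauder theory is therefore whether, for H\"older continuous $f$, the function $u$ has H\"older continuous second derivatives along $H_R$.

For linear equations this is studied in \cite{CDP96,CL19,LR21}, and for semilinear equations with $R=\Id$ in \cite{CDP12,DP13}. Bignamini and Ferrari \cite{BF23} proved that $f\in\BUC^\alpha_R(\X)$ implies $u\in\BUC_R^{2+\alpha}(\X)$ when $e^{tA}$ acts on $H_R$ and the \emph{structure condition}
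\[
F=RG
\]
holds with $G$ of class $C^3$. In \cite{BF22} they treat reaction-diffusion equations with $R=(-A)^{-\gamma}$ and $\gamma\le 1/2$, and obtain a gain of $2/(2\gamma+1)$ derivatives in all directions. These nonlinear results rest on the Bismut--Elworthy--Li formula, which requires the derivative of the flow to take values in $H_R$. This excludes the typical degenerate situation, in which the nonlinearity carries the noise into directions that are forced weakly or not at all. In finite dimension such situations are handled under H\"ormander type conditions \cite{CHM21,Lun97,Pri09,RS76}, or under the finite generation condition of Kusuoka and Stroock \cite{Kus03,KS87}. The partial Schauder estimates of \cite{DK11} allow degeneracy, but with coefficients independent of the variables in which regularity is gained.

In this paper we show that a small amount of H\"older continuity in the norm of $\X$ replaces all these conditions, and we determine how much is needed.
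\begin{enumerate}[(1)]
\item \emph{Lipschitz drift, arbitrary noise} (Theorem \ref{thmA}). If $f$ is $\beta$-H\"older continuous with $\beta>2/3$ and $\lambda$ is large, then $u$ is of class $C^{3\beta}$ along $H_R$, provided $e^{tA}$ acts on $H_R$. For parabolic equations this holds, with an arbitrarily small loss, for every $R$ for which the equation makes sense.
\item \emph{Coloured noise} (Theorem \ref{thmB}). For $R=(-A)^{-\gamma}$, the main example of \cite{BF23}, the estimate of that paper holds for every Lipschitz $F$ if $\gamma\le1$. If $\gamma>1$, it holds when $f$ is also H\"older continuous of order $\frac{2+\alpha}{3}-\frac{2}{2\gamma+1}$ in the norm of $\X$.
\item \emph{Smooth drift, smooth noise} (Theorem \ref{thmC}). If $R$ lies in every Schatten class, then $\alpha$-H\"older data give solutions of class $C^{2+\alpha}$ along $H_R$, for all $\alpha\in(0,1)$ and $\lambda>0$. Moreover $P(t)f$ is $C^\infty$ along $H_R$. This covers the two-dimensional Navier--Stokes equations with any spatially smooth additive noise, of finite or infinite rank.
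\end{enumerate}
All three statements are optimal (Theorem \ref{thmD}). The factor $3$ and the thresholds in (2) cannot be improved, and the Schatten condition is necessary already for one quadratic drift.

The proofs split \eqref{u} at a time $\tau$ related to the increment and estimate finite differences of $P(\tau)u$ through an approximation of $X(\tau,x)$. Balancing a short time approximation against finite differences is the method used for densities in \cite{DR14,FP10}. For (1) and (2) we condition on all of the noise except one Gaussian variable, which turns $P(\tau)$ into a one-dimensional heat convolution up to a small error. For (3) we integrate by parts in a Taylor approximation of the solution. The weights are built from the Gram matrix of iterated integrals, as in \cite{Kus03,KS87}, and integration by parts with a small remainder was used for degenerate SPDEs in \cite{HM06}. The new point is that the weights grow only polynomially with the number of Brownian motions, so that this number can tend to infinity as the increment tends to zero.

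Section \ref{sec2} contains the hypotheses and the statements. Section \ref{sec3} prepares the Lipschitz case, and Sections \ref{sec4} and \ref{sec5} the smooth case. The estimates are proved in Section \ref{sec6} and their optimality in Section \ref{sec7}. Section \ref{sec8} gives examples, and Appendix \ref{app} a lemma on finite differences.

\subsection*{Notations}
We assume $R\ne0$. Replacing $U$ by $(\ker R)^\perp$, we may take $R$ injective; its range need not be dense and $U$ may be finite dimensional. The norm of $H_R$ is $\|h\|_R:=\|R^{-1}h\|_U$. The Schatten class $\LL_p$, $p>0$, consists of the compact operators with $p$-summable singular values.

$\BUC(\X)=\BUC^0(\X)$ is the space of bounded uniformly continuous real functions. For $\beta\in(0,1)$, $\BUC^\beta(\X)$ is its subspace of $\beta$-H\"older functions. The norm is written $\|\cdot\|_\beta$ in both cases. We denote by $\D^i_R\varphi(x)$ the $i$-th Fr\'echet derivative at $0$ of the function $h\mapsto\varphi(x+h)$ on $H_R$. As in \cite{BF23}, $\varphi\in\BUC_R^{n+\alpha}(\X)$ means that $\D_R^i\varphi$ is bounded and uniformly continuous on $\X$ for $0\le i\le n$, and that $\|\D_R^n\varphi(x+h)-\D_R^n\varphi(x)\|\le C\|h\|_R^\alpha$. The natural norm is $\|\cdot\|_{R,n+\alpha}$. Finally,
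\[
\Delta_h\varphi(x):=\varphi(x+h)-\varphi(x),\qquad
\omega_k(\varphi,r):=\sup\{|\Delta_h^k\varphi(x)|:\ x\in\X,\ \|h\|_R\le r\}.
\]

\section{Hypotheses and main results}\label{sec2}

\begin{hyp}\label{H1}
$A$ generates a strongly continuous semigroup on $\X$, the process $W_A(t):=\int_0^te^{(t-s)A}R\,dW(s)$ is well defined and has continuous paths in $\X$, and $F:\X\to\X$ is Lipschitz continuous.
\end{hyp}

Then \eqref{spde} has a unique mild solution (see \cite{DPZ14}), and Gronwall's lemma gives $C,\zeta\ge0$ such that
\begin{equation}\label{lip}
\|X(t,x)-X(t,y)\|\le Ce^{\zeta t}\|x-y\|,\qquad t\ge0,\ x,y\in\X .
\end{equation}

\begin{thm}\label{thmA}
Assume Hypotheses \ref{H1}. Let $\alpha,\beta\in(0,1)$ and $\lambda>\beta\zeta$, and suppose that one of the following holds:
\begin{enumerate}[\rm(a)]
\item $e^{tA}$ restricts to a strongly continuous semigroup on $H_R$, and $3\beta\ge2+\alpha$;
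\item $e^{tA}$ is analytic on $\X$, and $3\beta>2+\alpha$.
\end{enumerate}
If $f\in\BUC^\beta(\X)$, then $u\in\BUC_R^{2+\alpha}(\X)$ and $\|u\|_{R,2+\alpha}\le C\|f\|_\beta$, with $C$ independent of $f$.
\end{thm}

\begin{thm}\label{thmB}
Assume Hypotheses \ref{H1}, with $A$ self-adjoint, $A\le-\mu_1\Id$ for some $\mu_1>0$, $U=\X$ and $R=(-A)^{-\gamma}$, $\gamma\ge0$. Let $\lambda>0$, $\alpha\in(0,1)$ and $\beta\in[0,1)$, and suppose that
\begin{equation}\label{threshold}
\gamma\le1\qquad\text{or}\qquad\beta\ge\beta_*:=\frac{2+\alpha}{3}-\frac{2}{2\gamma+1}.
\end{equation}
If $f\in\BUC^\alpha_R(\X)\cap\BUC^\beta(\X)$, then $u\in\BUC_R^{2+\alpha}(\X)$ and
\[
\|u\|_{R,2+\alpha}\le C\big(\|f\|_{R,\alpha}+\|f\|_\beta\big),
\]
with $C$ independent of $f$.
\end{thm}

For smooth equations we write $B(x):=Ax+F(x)$ and allow both terms to lose derivatives. The conditions below express ordinary well-posedness in a scale of Sobolev spaces. They say nothing about how the noise propagates.

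\begin{hyp}\label{H2}
Let $\X=\X_0\supseteq\X_1\supseteq\cdots$ be separable Hilbert spaces with norms $|\cdot|_0\le|\cdot|_1\le\cdots$, and let $\X_\infty:=\bigcap_m\X_m$.
\begin{enumerate}[\rm(i)]
\item For every $m$, $R\in\LL_2(U;\X_m)$, the map $B:\X_{m+1}\to\X_m$ is $C^\infty$, and $B$ and each of its derivatives are bounded on bounded sets.
\item For $x\in\X_\infty$ the equation $X(t,x)=x+\int_0^tB(X(s,x))\,ds+RW(t)$ has a global solution with continuous paths in every $\X_m$. These solutions form a Markov family.
\item For every $m$ there is $m'\ge m$ with the following property. Given $M$, there are $T,C>0$ such that $\sup_{s\le t}|X(s,x)|_m\le C$ whenever $t\le T$, $|x|_{m'}\le M$ and $\sup_{s\le t}|RW(s)|_{m'}\le1$.
\item There are $\eta\in(0,1]$ and $\zeta\ge0$ such that, for $t\ge0$ and $x,y\in\X_\infty$ with $|x|_0,|y|_0\le M$,
\[
\E\big[1\wedge|X(t,x)-X(t,y)|_0\big]\le C_Me^{\zeta t}|x-y|_0^\eta .
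\]
\end{enumerate}
\end{hyp}

In this setting $P(t)f$ and $u$ are functions on $\X_\infty$. Let $\mathbb B$ be the open unit ball of $H_R$.

\begin{thm}\label{thmC}
Assume Hypotheses \ref{H2} and
\begin{equation}\label{schatten}
R\in\LL_p(U;\X_m)\qquad\text{for all }p>0\text{ and }m\ge0 .
\end{equation}
\begin{enumerate}[\rm(i)]
\item Let $\lambda>0$, $\alpha\in(0,1)$ and $\beta\in(\alpha/3,1)$; for instance $\beta=\alpha$. There is $m$ such that, for $f\in\BUC_R^\alpha(\X)\cap\BUC^\beta(\X)$ and $x\in\X_\infty$ with $|x|_m\le M$,
\[
\|u(x+\cdot)\|_{C^{2+\alpha}(\mathbb B)}\le C_M\big(\|f\|_{R,\alpha}+\|f\|_\beta\big).
\]
\item If $f\in\BUC^\beta(\X)$ for some $\beta\in(0,1)$, then $h\mapsto P(t)f(x+h)$ is $C^\infty$ on $H_R$ for all $t>0$ and $x\in\X_\infty$.
\end{enumerate}
\end{thm}

In the Sobolev scale of a compact manifold, \eqref{schatten} just says that the range of $R$ consists of smooth functions. The last theorem shows that the three results are optimal.

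\begin{thm}\label{thmD}
Let $\lambda>0$.
\begin{enumerate}[\rm(i)]
\item If $3\beta<2+\alpha$, the conclusion of Theorem \ref{thmA} fails for an equation with $\X=\R^5$, $A=0$ and $F$ Lipschitz continuous.
\item Let $A$ and $R$ be as in Theorem \ref{thmB}. Suppose that $-A$ has an orthonormal eigenbasis with eigenvalues $\mu_j\uparrow+\infty$ and $\sup_j\mu_{j+1}/\mu_j<+\infty$. If \eqref{threshold} fails, there are $F\in C^\infty(\X;\X)$, bounded with all its derivatives, and $f\in\BUC^\alpha_R(\X)\cap\BUC^\beta(\X)$ such that $u\notin\BUC_R^{2+\alpha}(\X)$.
\item Let $H$ be a separable Hilbert space and $R_0\in\LL_2(U;H)$. The system
\begin{equation}\label{quad}
dX^1=R_0\,dW,\qquad dX^2=X^1dt,\qquad dX^3=X^1\otimes X^1dt
\end{equation}
satisfies Hypotheses \ref{H2} with $\X_m=\X=H\times H\times\LL_2(H)$. If $R_0\notin\LL_p$ for some $p>0$, then for every small $\beta>0$ there is $f\in\BUC^\beta(\X)$ for which $\D_Ru(0)$ does not exist.
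\end{enumerate}
\end{thm}

Thus, for \eqref{quad}, the conclusion of Theorem \ref{thmC} is equivalent to \eqref{schatten}.

\begin{rmk}
Only additive noise is considered. The estimate in Theorem \ref{thmC} is local and holds at smooth points. We leave open the endpoint $3\beta=2+\alpha$ in Theorem \ref{thmA}(b) and the range $\beta\le\alpha/3$ in Theorem \ref{thmC}(i).
\end{rmk}

All the estimates start from a consequence of the semigroup law:
\begin{equation}\label{split}
u=\int_0^\tau e^{-\lambda t}P(t)f\,dt+e^{-\lambda\tau}P(\tau)u,\qquad\tau>0 .
\end{equation}

\section{$H_R$ regularity for Lipschitz drifts}\label{sec3}

Hypotheses \ref{H1} are in force in this section. We first isolate one Gaussian coordinate of the noise.

\begin{lemm}\label{cond}
Let $\tau\in(0,1]$ and $\sigma,K>0$. Let $v\in L^2(0,\tau;U)$ be deterministic, with $\|v\|_{L^2}\le1/\sigma$ and $\|v\|_{L^1}\le K$, and set $w(t):=\int_0^te^{(t-r)A}Rv(r)\,dr$. For each $x\in\X$ there are independent random variables $\xi\sim\mathcal N(0,\sigma^2)$ and $Y\in\X$ such that, for $s\in\R$ and $\|h\|_R\le1$,
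\[
\|X(\tau,x+sh)-Y-se^{\tau A}h-\xi w(\tau)\|\le C\tau(|s|+K|\xi|).
\]
The constant $C$ depends only on $A$, $R$ and $F$.
\end{lemm}

\begin{proof}
Extend $v$ to $(0,2)$ so that $\|v\|_{L^2(0,2;U)}=1/\sigma$, and let $\xi:=\sigma^2\int_0^2\langle v,dW\rangle$. Then $\E[\xi^2]=\sigma^2$ and $\E[\xi W_A(t)]=\sigma^2w(t)$ for $t\le\tau$. So $Z:=W_A-\xi w$ on $[0,\tau]$ is jointly Gaussian with $\xi$ and uncorrelated with it, hence independent of it. The same is then true of the pathwise solution of
\[
Y(t)=e^{tA}x+\int_0^te^{(t-r)A}F(Y(r))\,dr+Z(t).
\]
We have
\[
X(t,x+sh)-Y(t)=se^{tA}h+\xi w(t)+\int_0^te^{(t-r)A}\big[F(X(r,x+sh))-F(Y(r))\big]dr .
\]
Since $\|w(t)\|\le CK$, Gronwall's lemma bounds the left side by $C(|s|+K|\xi|)$. Insert this bound in the integral and take $Y:=Y(\tau)$.
\end{proof}

The next estimate converts H\"older regularity in $\X$ into three times as much regularity along $H_R$.

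\begin{prop}\label{apriori}
Suppose that $e^{tA}$ restricts to a strongly continuous semigroup on $H_R$. Let $\alpha\in(0,1)$, $f\in\BUC(\X)$ and $\K>0$ be such that $\|u\|_{(2+\alpha)/3}\le\K$ and
\begin{equation}\label{short}
\int_0^{r^2}|\Delta_hP(t)f(x)|\,dt\le\K r^{2+\alpha},\qquad x\in\X,\ \|h\|_R\le r\le1 .
\end{equation}
Then $u\in\BUC_R^{2+\alpha}(\X)$ and $\|u\|_{R,2+\alpha}\le C\K$.
\end{prop}

\begin{proof}
Let $K$ be an integer with $\|e^{tA}\|_{\LL(H_R)}\le K$ for $t\le1$. Fix $x\in\X$, $\|h\|_R=1$ and $r\in(0,1]$. Apply Lemma \ref{cond} with
\[
\tau=r^2,\qquad\sigma=r/K,\qquad v(t)=\tau^{-1}R^{-1}e^{tA}h,
\]
so that $w(\tau)=e^{\tau A}h$. For $y\in\X$ define
\begin{equation}\label{Phi}
g_y(s):=u(y+se^{\tau A}h),\qquad\Phi_y(s):=\E[g_y(s+\xi)].
\end{equation}
By the lemma and the H\"older continuity of $u$,
\begin{equation}\label{err}
\big|P(\tau)u(x+sh)-\E[\Phi_Y(s)]\big|\le C\K(r^3)^{(2+\alpha)/3}=C\K r^{2+\alpha},\qquad|s|\le3r .
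\end{equation}

The third differences of $g_y$ with step at most $r$ are bounded by $\omega_3(u,Kr)\le K^3\omega_3(u,r)$. By the equivalence of moduli of smoothness and $K$-functionals on $\R$ \cite[Chapter 6, Theorem 2.4]{DL93}, we can write $g_y=g^1+g^2$ with
\[
\|g^1\|_\infty+r^3\|(g^2)'''\|_\infty\le C\omega_3(u,r).
\]
For $g^1$ we put the derivatives on the Gaussian density. This gives $\|\Phi_y'''\|_\infty\le Cr^{-3}\omega_3(u,r)$, uniformly in $y$.

Now apply $\Delta^3_{sh}$ to \eqref{split}, with $0\le s\le\theta r$ and $\theta\in(0,1)$. From \eqref{short}, \eqref{err} and the last bound we get
\[
\omega_3(u,\theta r)\le C_0\theta^3\omega_3(u,r)+C_1\K r^{2+\alpha},
\]
where $C_0$ and $C_1$ do not depend on $\theta$ and $r$. Fix $\theta$ with $C_0\theta^{1-\alpha}\le1/2$. The numbers $a_n:=\theta^{-n(2+\alpha)}\omega_3(u,\theta^n)$ satisfy $a_0\le8\K$ and $a_{n+1}\le a_n/2+C_1\theta^{-3}\K$. Hence $\omega_3(u,r)\le C\K r^{2+\alpha}$ for $r\le1$, and Lemma \ref{diff} applies.
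\end{proof}

For coloured noise, the H\"older continuity of $u$ will come from a gradient bound. Its proof combines a feedback on low modes, as in \cite{Hai02}, with a gain that blows up at the final time, as in the couplings of \cite{Wan13}.

\begin{lemm}\label{grad}
Let $A$ and $R$ be as in Theorem \ref{thmB}, and let $\kappa:=\max\{\gamma,1\}+1/2$. For $\vartheta\in[0,1)$, $\varphi\in\BUC^\vartheta(\X)$ and $t\in(0,1]$,
\[
|P(t)\varphi(x)-P(t)\varphi(y)|\le Ct^{-\kappa(1-\vartheta)}\|\varphi\|_\vartheta\|x-y\| .
\]
\end{lemm}

\begin{proof}
Let $m:=\kappa+1/2$ and $\Lambda(s):=m/(t-s)\ge1$. Let $\Pi_s$ be the spectral projection of $-A$ on $[0,\Lambda(s)]$. With $X=X(\cdot,x)$, solve pathwise on $[0,t)$ the equation
\[
\varrho'=A\varrho-\Lambda(s)\Pi_s\varrho+F(X+\varrho)-F(X),\qquad\varrho(0)=y-x .
\]
Since $A-\Lambda(s)\Pi_s\le-\Lambda(s)\Id$, the energy inequality gives $\|\varrho(s)\|\le C(1-s/t)^m\|x-y\|$. The adapted process $v(s):=-\Lambda(s)R^{-1}\Pi_s\varrho(s)$ therefore satisfies
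\[
\|v(s)\|\le\Lambda(s)^m\|\varrho(s)\|\le Ct^{-m}\|x-y\| .
\]
The process $X+\varrho$ solves \eqref{spde} with initial point $y$ and noise $W+\int_0^\cdot v\,ds$, and it meets $X$ at time $t$. By Girsanov's theorem and Pinsker's inequality,
\[
|P(t)\varphi(x)-P(t)\varphi(y)|\le\|\varphi\|_\infty\Big(\E\int_0^t\|v\|^2ds\Big)^{1/2}\le Ct^{-\kappa}\|\varphi\|_\infty\|x-y\| .
\]
This is the case $\vartheta=0$.

For $\vartheta>0$ let $\varphi_\eps(x):=\inf_z\{\varphi(z)+\eps^{\vartheta-1}\|\varphi\|_\vartheta\|x-z\|\}$. This function has Lipschitz constant at most $\eps^{\vartheta-1}\|\varphi\|_\vartheta$, and $\|\varphi-\varphi_\eps\|_\infty\le\eps^\vartheta\|\varphi\|_\vartheta$. Take $\eps=t^\kappa$, and apply \eqref{lip} to $\varphi_\eps$ and the case $\vartheta=0$ to $\varphi-\varphi_\eps$.
\end{proof}

\section{An integration by parts formula with universal weights}\label{sec4}

In this section $W=(W^1,\dots,W^d)$ is a standard Brownian motion in $\R^d$, and $e_1$ is the first basis vector. We define \emph{monomials} $V=(V_t(z))_{t\in[0,1]}$ in a path $z\in C([0,1];\R^d)$ recursively. The constant $1$ is a monomial of degree $0$, and each $z^i_t$ is one of degree $1$. A product of monomials is a monomial, and the degrees add. If $V$ is a monomial, so is $\int_0^tV_s\,ds$, and the degree increases by one. Let $\mathcal P_L$ be the linear span of the monomials of degree at most $L$.

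\begin{thm}\label{BEL}
For $L,k\in\N$ there is $c=c(L,k)\ge1$ with the following property. For every $d$ there is a random variable $\rho_k$ with $\|\rho_k\|_{L^2}\le c\,d^{\,c}$ such that, for all $j\in\N$, $V\in(\mathcal P_L)^j$ and $\varphi\in C_b(\R^j)$,
\[
\frac{d^k}{ds^k}\E\big[\varphi(V_1(se_1+W))\big]=\E\big[\varphi(V_1(se_1+W))\rho_k\big],\qquad s\in\R .
\]
\end{thm}

Set $W^0(t):=t$. For words $a$ in the letters $0,\dots,d$, define the iterated It\^o integrals by $I_\emptyset:=1$ and $I_{ai}(t):=\int_0^tI_a\,dW^i$. Let $I(t)\in\R^n$ collect those of length at most $L$, so that $n\le(d+2)^L$, and let
\[
\Gamma:=\int_0^1I(t)\otimes I(t)\,dt .
\]
For fixed $d$, the integrability of $\Gamma^{-1}$ goes back to Kusuoka and Stroock (see \cite{Kus03,KS87}). We need its dependence on $d$.

\begin{lemm}\label{gram}
The matrix $\Gamma$ is almost surely invertible, and $\E[\|\Gamma^{-1}\|^p]^{1/p}\le C(L,p)\,n^{8L+2}$ for all $p\ge1$.
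\end{lemm}

\begin{proof}
No constant in this proof depends on $d$.

\emph{Step 1: one vector on one interval.} Write a word as $a=0^{k_0}i_10^{k_1}\cdots i_j0^{k_j}$ with all $i_l\ge1$. Setting $t_0=0$ and $t_{j+1}=t$, we have
\[
I_a(t)=\int_{0<t_1<\dots<t_j<t}\ \prod_{l=0}^j\frac{(t_{l+1}-t_l)^{k_l}}{k_l!}\,dW^{i_1}(t_1)\cdots dW^{i_j}(t_j).
\]
Integrals with different strings $(i_1,\dots,i_j)$ are orthogonal. For a fixed string, the kernels are distinct monomials in the $j+1$ gaps, so they are linearly independent. Hence $\E[\Gamma]$ is block diagonal, with positive definite blocks that depend only on $j$ and $L$. It follows that $\E[\Gamma]\ge2c_0\Id$ for some $c_0=c_0(L)>0$.

Let $\xi\in\R^n$. Minkowski's inequality and hypercontractivity give
\[
\|\langle\Gamma\xi,\xi\rangle\|_{L^2}\le\int_0^1\|\langle\xi,I(t)\rangle\|_{L^4}^2dt\le3^L\,\E[\langle\Gamma\xi,\xi\rangle].
\]
By the Paley--Zygmund inequality, $\PP(\langle\Gamma\xi,\xi\rangle\ge c_0|\xi|^2)\ge p_0:=9^{-L}/4$. For an integer $J\ge1$, the scaling $t\mapsto t/J$ multiplies the $I_a$, jointly in law, by factors between $J^{-L}$ and $1$. Therefore
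\begin{equation}\label{PZ}
\PP\Big(\int_0^{1/J}\langle\xi,I(t)\rangle^2dt\ge c_0J^{-2L-1}|\xi|^2\Big)\ge p_0 .
\end{equation}

\emph{Step 2: many intervals.} Let $I^t$ be the vector of iterated integrals of $W(t+\cdot)-W(t)$. Chen's identity reads $I(t+s)=T_tI^t(s)$, where $(T_ty)_a:=\sum_{a=bb'}I_b(t)y_{b'}$. We have $\|T_t\|\le\sqrt{L+1}\,|I(t)|$ and $(T_t-\Id)^{L+1}=0$. Since $|I(t)|\ge1$, this gives $\|T_t^{-1}\|\le C|I(t)|^L$.

Let $|\xi|=1$ and $S:=\sup_{t\le1}|I(t)|$. On each interval $[i/J,(i+1)/J]$ apply \eqref{PZ}, conditionally on the past, to the vector $T_{i/J}^*\xi$. The probability that all $J$ trials fail is at most $(1-p_0)^J$. On $\{S\le J\}$ we have $|T^*_{i/J}\xi|\ge C^{-1}J^{-L}$. So, for some $c_1=c_1(L)\in(0,1)$,
\[
\PP\big(\langle\Gamma\xi,\xi\rangle<4c_1J^{-4L-1},\ S\le J\big)\le(1-p_0)^J .
\]

\emph{Step 3: all vectors.} On $\{S\le J\}$ the map $\xi\mapsto\langle\Gamma\xi,\xi\rangle^{1/2}$ is $J$-Lipschitz. The unit sphere has a net of mesh $c_1^{1/2}J^{-2L-3/2}$ with at most $(CJ)^{Cn}$ points. Thus the least eigenvalue of $\Gamma$ satisfies
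\[
\PP\big(\lambda_{\min}(\Gamma)<c_1J^{-4L-1}\big)\le(CJ)^{Cn}(1-p_0)^J+\PP(S>J).
\]
If $J\ge C_2n^2$ with $C_2=C_2(L)$ large, the first term is at most $e^{-p_0J/2}$. The Burkholder inequality gives $\|S\|_{L^q}\le C_q\sqrt n$, so for such $J$ the second term is at most $C_qJ^{-q}$ for every $q$. Summing these tail bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BEL}]
We use two algebraic facts. First, for $V\in\mathcal P_L$ and $s\in\R$ there is a deterministic $\xi\in\R^n$ with
\begin{equation}\label{span}
V_t(se_1+W)=\langle\xi,I(t)\rangle,\qquad t\in[0,1].
\end{equation}
This follows by induction on the construction of $V$. Indeed, by It\^o's product rule, $I_aI_b$ is a linear combination of iterated integrals of length at most $|a|+|b|$.

Second, for every monomial $V$ there is a finite sum $K(t,r)=\sum_i\pm\widehat V^i_t(z)\widetilde V^i_r(z)$ of products of monomials, with $\deg\widehat V^i+\deg\widetilde V^i\le\deg V$, such that for all $\psi\in H^1(0,1)$
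\begin{equation}\label{kernel}
\frac{d}{d\eps}V_t(z+\eps\psi e_1)\Big|_{\eps=0}=K(t,0)\psi(0)+\int_0^tK(t,r)\psi'(r)\,dr .
\end{equation}
For $V=z^i$ take $K=\delta_{i1}$, and for products use the Leibniz rule. If $V$ has kernel $K$, then $\int_0^tV_s\,ds$ has kernel $\int_r^tK(s,r)\,ds$. This has the required form because $\int_r^t=\int_0^t-\int_0^r$.

Define $v(r):=\langle\Gamma^{-1}I(0),I(r)\rangle$. Then $\int_0^1\langle\xi,I(r)\rangle v(r)\,dr=\langle\xi,I(0)\rangle$ for every $\xi$. Applying \eqref{span} to the $\widetilde V^i$, we find that along $z=se_1+W$
\[
\int_0^1K(1,r)v(r)\,dr=K(1,0).
\]
Let $D$ be the Malliavin derivative and $\delta$ its adjoint. By \eqref{kernel}, the last identity says that
\[
\partial_sV_1(se_1+W)=\big\langle D[V_1(se_1+W)],ve_1\big\rangle_{L^2(0,1;\R^d)}.
\]
The process $v$ depends neither on $s$ nor on $V$. Set $\rho_0:=1$ and $\rho_{i+1}:=\delta(\rho_ive_1)$.

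Call a random element \emph{tame} if each of its norms in $\mathbb D^{i,p}$ is at most $Cd^{\,C}$, with $C=C(L,i,p)$. Then $I$ and $\Gamma$ are tame, since they lie in Wiener chaoses of bounded order and have at most $n^2$ entries, each bounded in $L^2$. Lemma \ref{gram} and the formula $D\Gamma^{-1}=-\Gamma^{-1}(D\Gamma)\Gamma^{-1}$ \cite[Lemma 2.1.6]{Nua06} show that $\Gamma^{-1}$ is tame. Products of tame elements are tame by H\"older's inequality. Finally, $\delta$ is bounded from $\mathbb D^{i+1,p}$ to $\mathbb D^{i,p}$ for $p>1$ \cite[Proposition 1.5.7]{Nua06}, with a norm independent of $d$ because the spaces $L^2(0,1;\R^d)$ are all isometric. Hence each $\rho_i$ is well defined and tame.

Put $\Psi_i(s):=\E[\varphi(V_1(se_1+W))\rho_i]$. For $\varphi\in C^1_b$, the chain rule and duality give $\Psi_i(s)-\Psi_i(0)=\int_0^s\Psi_{i+1}$. By mollification and dominated convergence this identity extends to $\varphi\in C_b$. The $\Psi_i$ are continuous, so $\Psi_0^{(k)}=\Psi_k$.
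\end{proof}

\section{$H_R$ regularity of the transition semigroup for smooth drifts}\label{sec5}

Hypotheses \ref{H2} are in force in this section. Fix $n\ge1$ and $x\in\X_\infty$, and let $B_x$ be the Taylor polynomial of degree $n$ of $B$ at $x$. For a path $z$ that is continuous in every $\X_m$, define $\X_\infty$-valued paths by
\[
Y^0_t(z):=x+z_t,\qquad Y^{j+1}_t(z):=x+z_t+\int_0^tB_x(Y^j_r(z))\,dr .
\]
Let $m:=(n+1)'$ be given by Hypothesis \ref{H2}(iii). Each iteration loses one index. So $z\mapsto Y^n_t(z)\in\X_0$ is bounded and Lipschitz continuous on bounded subsets of $C([0,t];\X_m)$, uniformly for $t\le1$ and $|x|_m\le M$.

\begin{lemm}\label{picard}
For every $M$ there are $T,C>0$ with the following property. Let $|x|_m\le M$, $\|h\|_R=1$, $|s|\le1$ and $t\le T$. Set $z:=sh+RW$ and $\eps:=t+\sup_{r\le t}|z_r|_m$. On the event $\{\sup_{r\le t}|RW(r)|_m\le1\}$,
\begin{align}
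|X(t,x+sh)-x-z_t-tB(x)|_0&\le Ct\eps,\label{euler}\\
|X(t,x+sh)-Y^n_t(z)|_0&\le C\eps^{n+1}.\label{taylor}
\end{align}
\end{lemm}

\begin{proof}
Write $X_r:=X(r,x+sh)=x+z_r+\int_0^rB(X)$ for $r\le t$. By Hypothesis \ref{H2}(iii), $|X_r|_{n+1}\le C$. Hence $|X_r-Y^0_r|_n\le Ct$ and $|X_r-x|_n\le C\eps$. The latter gives $|B(X_r)-B(x)|_0\le C\eps$, and \eqref{euler} follows.

Suppose that $\sup_{r\le t}|X_r-Y_r^j|_{n-j}\le C\eps^{j+1}$ for some $j<n$; this holds for $j=0$. By Taylor's formula and the local Lipschitz continuity of $B_x$,
\[
|B(X_r)-B_x(Y^j_r)|_{n-j-1}\le C|X_r-x|_n^{n+1}+C|X_r-Y_r^j|_{n-j}\le C\eps^{j+1}.
\]
Integrating over a time at most $\eps$ gives the same statement for $j+1$. The case $j=n$ is \eqref{taylor}.
\end{proof}

The next proposition says that at scales slightly below $\sqrt\tau$ the function $P(\tau)\varphi$ is smooth along $H_R$, up to an error of any prescribed order. Let $[\varphi]_{\vartheta,M}$ be the $\vartheta$-H\"older seminorm of $\varphi$, for the norm $|\cdot|_0$, on $\{x\in\X_\infty:|x|_0\le M\}$.

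\begin{prop}\label{long}
Assume also \eqref{schatten}. Let $\delta,\vartheta\in(0,1)$ and $\ell\in\N$. There are integers $k>\ell$ and $m$ such that for every $M$ there are $C,M'$ with
\[
|\Delta^k_{rh}P(r^{2-\delta})\varphi(x)|\le Cr^\ell\big(\|\varphi\|_\infty+[\varphi]_{\vartheta,M'}\big)
\]
for all $r\in(0,1]$, $\|h\|_R=1$, $x\in\X_\infty$ with $|x|_m\le M$, and all bounded $|\cdot|_0$-continuous $\varphi:\X_\infty\to\R$.
\end{prop}

\begin{proof}
The order in which the parameters are chosen matters. Take $n\ge2\ell/\vartheta$, $m:=(n+1)'$ and $k\ge2(\ell+1)/\delta$. Let $L:=L_n$, where $L_0:=1$ and $L_{j+1}:=nL_j+1$, and let $c=c(L,k)$ be given by Theorem \ref{BEL}. We may assume that $r$ is small and that $\|\varphi\|_\infty+[\varphi]_{\vartheta,M'}\le1$, with $M'$ fixed below. Put $\tau:=r^{2-\delta}\le r$.

Let $\Pi$ be the orthogonal projection of $U$ on the span of $e_1:=R^{-1}h$ and the first $\lceil r^{-1/c}\rceil$ singular vectors of $R:U\to\X_m$ (all of them, if there are fewer). Its rank $d$ is at most $3r^{-1/c}$. By \eqref{schatten} the singular values decay faster than any power, so
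\begin{equation}\label{tail}
\|R(\Id-\Pi)\|_{\LL_2(U;\X_m)}\le Cr^{\ell/\vartheta}.
\end{equation}
Define
\[
\Psi(s):=\E\big[\varphi\big(Y^n_\tau(sh+R\Pi W)\big)\big].
\]

Let $|s|\le kr$. Outside an event of probability at most $C\tau^\ell$, both $|RW|_m$ and $|R\Pi W|_m$ stay below $1$ on $[0,\tau]$. In that case $X(\tau,x+sh)$ and $Y^n_\tau(sh+R\Pi W)$ lie in a fixed ball of $\X_0$, whose radius we call $M'$. By \eqref{taylor} and the Lipschitz continuity of $Y^n_\tau$, their distance is at most
\[
C\eps^{n+1}+C\sup_{t\le\tau}|R(\Id-\Pi)W(t)|_m .
\]
Since $\|\eps\|_{L^p}\le C_p\sqrt\tau$ for all $p$, Doob's inequality and \eqref{tail} give
\begin{equation}\label{compare}
|P(\tau)\varphi(x+sh)-\Psi(s)|\le C\big(\tau^\ell+\tau^{n\vartheta/2}+r^\ell\big)\le Cr^\ell .
\end{equation}

Identify $\Pi U$ with $\R^d$, with $e_1$ as first basis vector, and let $\widehat W(t):=\tau^{-1/2}\Pi W(\tau t)$. Expanding the multilinear maps in the definition of $Y^n$ and rescaling time, we obtain a finite sum
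\[
Y^n_\tau(sh+R\Pi W)=\sum_iV^i_1\big(s\tau^{-1/2}e_1+\widehat W\big)\,y_i .
\]
Here $V^i\in\mathcal P_L$, and the vectors $y_i\in\X_\infty$ are deterministic and independent of $s$. Their number and size play no role. Theorem \ref{BEL} gives $|\Psi^{(k)}|\le c\,d^{\,c}\tau^{-k/2}\le Cr^{-1}\tau^{-k/2}$. Hence
\[
|\Delta_r^k\Psi(0)|\le Cr^{k\delta/2-1}\le Cr^\ell .
\]
Together with \eqref{compare}, this proves the proposition.
\end{proof}

\section{The main results}\label{sec6}

Under Hypotheses \ref{H1}, for $x,y\in\X$ we write $X(t,x+y)-X(t,x)=e^{tA}y+\psi(t)$, where
\[
\psi(t):=\int_0^te^{(t-s)A}\big[F(X(s,x+y))-F(X(s,x))\big]ds .
\]
By \eqref{lip}, $\|\psi(t)\|\le Ct\|y\|$ for $t\le1$. If $e^{tA}$ acts on $H_R$, $\|y\|_R\le r\le 1$ and $t\le r^2$, then $\|e^{tA}y\|_R\le Cr$ and $\|\psi(t)\|\le Cr^3$. Consequently
\begin{equation}\label{shortok}
\text{\eqref{short} holds with }\ \K=C\big(\|f\|_{R,\alpha}+\|f\|_{\alpha/3}\big).
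\end{equation}

\subsection*{Arbitrary noise}

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $\lambda>\beta\zeta$, \eqref{lip} gives $\|u\|_\beta\le C\|f\|_\beta$. In case (a) we have $\beta\ge(2+\alpha)/3>\alpha$, and the claim follows from \eqref{shortok} and Proposition \ref{apriori}.

In case (b), define $\delta\in(0,1)$ by $3\beta(1-\delta)=2+\alpha$ and fix an integer $k\ge6/\delta$. Let $p$ be a polynomial with $\int_0^1p(t)t^jdt=\delta_{j0}$ for $0\le j<k$. Take $\|h\|_R=1$ and $r$ so small that $\tau_0:=r^{2-\delta}$ is at most half of $\tau:=r^{2-2\delta}$. Apply Lemma \ref{cond} with
\[
v(t)=\tau_0^{-1}p(t/\tau_0)\mathbf 1_{[0,\tau_0]}(t)R^{-1}h,\qquad\sigma=\sqrt{\tau_0}/\|p\|_{L^2(0,1)} .
\]
By analyticity, $\|\partial_t^ke^{(\tau-t)A}\|\le C\tau^{-k}$ for $t\le\tau_0$. Taylor's formula at $t=0$ and the choice of $p$ give
\[
\|w(\tau)-e^{\tau A}h\|\le C(\tau_0/\tau)^k\le C\tau .
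\]
With $\Phi_y$ as in \eqref{Phi}, it follows that
\[
\big|P(\tau)u(x+sh)-\E[\Phi_Y(s)]\big|\le C\tau^{3\beta/2}\|u\|_\beta,\qquad|s|\le kr .
\]
Moreover $\|\Phi_y^{(k)}\|_\infty\le C\tau_0^{-k/2}\|u\|_\infty$. Using \eqref{lip} for the integral in \eqref{split}, we conclude that
\[
|\Delta^k_{rh}u(x)|\le C\|f\|_\beta\big(\tau r^\beta+\tau^{3\beta/2}+r^{k\delta/2}\big)\le C\|f\|_\beta r^{2+\alpha},
\]
because $\tau r^\beta\le\tau^{3\beta/2}=r^{2+\alpha}$. Lemma \ref{diff} ends the proof.
\end{proof}

\subsection*{Coloured noise}

\begin{proof}[Proof of Theorem \ref{thmB}]
Normalize $\|f\|_{R,\alpha}+\|f\|_\beta=1$. The semigroup $e^{tA}$ is strongly continuous on $H_R$, so it suffices to check the two assumptions of Proposition \ref{apriori}. For $t\le1/4$ let $g_t:=\int_t^{3t}e^{-\lambda s}P(s)f\,ds$. We first show that \eqref{short} holds with $\K=C$, and that
\begin{equation}\label{gt}
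\|g_t\|_\vartheta\le Ct^\nu,\qquad\text{where }(\vartheta,\nu):=
\begin{cases}(\alpha,1-\alpha),&\gamma\le1,\\ (\beta_*,1),&\gamma>1.\end{cases}
\end{equation}

If $\gamma>1$, then $\beta\ge\beta_*>\alpha/3$, and both claims follow from \eqref{shortok} and \eqref{lip}.

If $\gamma\le1$, then $\|z\|_R\le C\|Az\|$ for $z$ in the domain of $A$. Maximal $L^2$ regularity for the self-adjoint operator $A$ gives, for $T\le1$,
\[
\int_0^T\|A\psi(s)\|^2ds\le\int_0^T\|F(X(s,x+y))-F(X(s,x))\|^2ds\le CT\|y\|^2 .
\]
By Jensen's inequality, $\int_0^T\|\psi(s)\|_R^\alpha ds\le CT\|y\|^\alpha$. Now use
\[
|\Delta_yP(s)f(x)|\le\|e^{sA}y\|_R^\alpha+\E\big[\|\psi(s)\|_R^\alpha\big].
\]
For $y\in H_R$, the bound $\|e^{sA}y\|_R\le\|y\|_R$ yields \eqref{short}. For $y\in\X$, the bound $\|e^{sA}y\|_R\le Cs^{-1}\|y\|$ yields \eqref{gt}.

It remains to bound $\|u\|_{(2+\alpha)/3}$. With $\kappa$ as in Lemma \ref{grad}, in both cases
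\[
\vartheta+\frac\nu\kappa=\frac{2+\alpha}3<1,\qquad\text{so that}\quad0<\nu<\kappa(1-\vartheta).
\]
Decompose
\[
u=e^{-\lambda}P(1)u+\sum_{t\in\{2^{-j}:\,j\ge2\}}e^{-\lambda t}P(t)g_t .
\]
Let $\rho:=\|x-y\|\le1$. By \eqref{lip}, \eqref{gt} and Lemma \ref{grad},
\[
|u(x)-u(y)|\le C\rho+C\sum_tt^\nu\rho^\vartheta\min\big\{1,(\rho t^{-\kappa})^{1-\vartheta}\big\}.
\]
Splitting the sum at $t=\rho^{1/\kappa}$ gives two geometric series, each at most $C\rho^{\vartheta+\nu/\kappa}=C\rho^{(2+\alpha)/3}$.
\end{proof}

\subsection*{Smooth noise}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $0<\beta'\le\beta$. By Hypothesis \ref{H2}(iv) and Jensen's inequality,
\begin{equation}\label{holder}
[P(t)f]_{\eta\beta',M}\le C_Me^{\beta'\zeta t}\|f\|_\beta .
\end{equation}
For (ii), write $P(t)f=P(\tau)P(t-\tau)f$ with $\tau=r^{3/2}\le t$. By \eqref{holder} and Proposition \ref{long}, for every $\ell$ there is $k>\ell$ such that $|\Delta_{rh}^kP(t)f|\le Cr^\ell$ on $x+\mathbb B$, for $\|h\|_R=1$ and $r$ small. Lemma \ref{diff} gives $P(t)f(x+\cdot)\in C^{\ell-1/2}(\mathbb B)$ for all $\ell\ge2$.

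For (i), normalize $\|f\|_{R,\alpha}+\|f\|_\beta=1$. Choose $\beta'$ with $\beta'\zeta<\lambda$. By \eqref{holder}, $u$ is H\"older continuous of order $\vartheta:=\eta\beta'$ on bounded sets. Since $3\beta>\alpha$, we can fix $\delta\in(0,1)$ with
\[
(2-\delta)(1+3\beta/2)\ge2+\alpha .
\]
Take $k>3$ and $m$ from Proposition \ref{long} with $\ell=3$. Let $|x|_m\le M$, $\|h\|_R=1$, $r$ small and $\tau:=r^{2-\delta}$. Then $|\Delta_{rh}^kP(\tau)u(x)|\le Cr^3$.

To treat the integral in \eqref{split}, set $Z_t(s):=\E[f(x+tB(x)+sh+RW(t))]$. The event excluded in Lemma \ref{picard} has probability at most $C\tau^2$. So \eqref{euler} gives
\[
|P(t)f(x+sh)-Z_t(s)|\le C\tau^{3\beta/2},\qquad t\le\tau,\ |s|\le kr .
\]
The vector $RW(t)$ is the sum of $\langle R^{-1}h,W(t)\rangle h$ and an independent term. Thus $Z_t$ is the convolution of an $\alpha$-H\"older function on $\R$, of seminorm at most $1$, with $\mathcal N(0,t)$. Hence $|\Delta_r^kZ_t(0)|\le C\min\{r^\alpha,r^kt^{(\alpha-k)/2}\}$, and
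\[
\int_0^\tau|\Delta^k_{rh}P(t)f(x)|\,dt\le Cr^{2+\alpha}+C\tau^{1+3\beta/2}\le Cr^{2+\alpha}.
\]
By \eqref{split}, $|\Delta_{rh}^ku(x)|\le Cr^{2+\alpha}$. After enlarging $M$, this holds at every point of $x+\mathbb B$, and Lemma \ref{diff} applies.
\end{proof}

\subsection*{The evolution equation}
The estimates for $u$ also hold, uniformly in $t\in[0,T]$, for the mild solution $v(t)=\int_0^tP(t-s)g(s)\,ds$ of $v'=Nv+g$, $v(0)=0$. Here $g$ is jointly measurable, and each norm of $f$ is replaced by the supremum over $t$ of the same norm of $g(t)$. Indeed, fix an admissible $\lambda$ and set $u_t:=e^{-\lambda t}v(t)$ and $f_t:=e^{-\lambda t}g(t)$, extended by zero for $t<0$. Then
\[
u_t=\int_0^\tau e^{-\lambda s}P(s)f_{t-s}\,ds+e^{-\lambda\tau}P(\tau)u_{t-\tau},\qquad t\le T,\ \tau>0 .
\]
This replaces \eqref{u} and \eqref{split}. Since $f$ was always estimated under the time integral, the proofs apply with a supremum over $t\le T$ in every norm and in $\omega_3$.

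\section{Optimality}\label{sec7}

In each counterexample a weakly forced component records the initial value of a strongly forced one.

\begin{proof}[Proof of Theorem \ref{thmD}(i)]
On $\R^3\times\R\times\R$ consider
\[
dX^1=dW,\qquad dX^2=0,\qquad dX^3=(X^2-|X^1|)^+dt,
\]
with $f(x):=(1\wedge|x^3|)^\beta$. For $z\in\R^3$ let $J_z(t):=\int_0^t(1-|z+W(s)|)^+ds$. By Brownian scaling and monotone convergence, as $\eps\downarrow0$,
\[
\eps^{-3\beta}u(\eps z,\eps,0)=\int_0^{+\infty}e^{-\lambda t}\E\big[(\eps^{-3}\wedge J_z(t/\eps^2))^\beta\big]dt\ \longrightarrow\ V(z):=\frac{\E[J_z(\infty)^\beta]}{\lambda}.
\]
The function $\E[J_z(\infty)]=\int_{\R^3}\frac{(1-|y|)^+}{2\pi|y-z|}dy$ is bounded and vanishes at infinity, so the same is true of $V$. Since $V(0)>0$, the sequence $(V(je_1))_{j\ge0}$ is not a polynomial in $j$, and one of its third differences is nonzero. Therefore $\omega_3(u,\eps)\ge c\,\eps^{3\beta}$ for small $\eps$, with $c>0$. This excludes $u\in\BUC_R^{2+\alpha}(\X)$ when $3\beta<2+\alpha$.
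\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(ii)]
Here $\gamma>1$ and $\beta<\beta_*$. Let $(e_j)$ be the eigenbasis and $x_j:=\langle x,e_j\rangle$. Since $\mu_{j+1}/\mu_j$ is bounded, we can choose indices $1<b_1<a_1<b_2<a_2<\cdots$ such that $\mu_{a_n}^3/\mu_{b_n}^{2\gamma+1}$ converges to a positive number. Take $\chi\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[0,2]$, and let
\[
F(x):=\sin(x_1)\,\chi\Big(\sum_nx_{a_n}^2\Big)\sum_nx_{a_n}e_{b_n}.
\]
This map is bounded with all its derivatives. Write $\tau:=1/\mu_{a_n}$ and $T:=1/\mu_{b_n}$. Then $T^{2\gamma+1}\asymp\tau^3$ and $\tau/T\to0$ as $n\to\infty$. Let $f_n(x):=\sin(\tau^{-3/2}x_{b_n})$, with corresponding solution $u_n$. We have
\begin{equation}\label{fn}
\|f_n\|_\beta\le C\tau^{-3\beta/2},\qquad\|f_n\|_{R,\alpha}\le C(\tau^{-3/2}T^\gamma)^\alpha\le CT^{-\alpha/2}.
\end{equation}

Fix $p\in\R$ and start from $x^p:=p\sqrt\tau e_1+e_{a_n}$. The coordinates $Z_j$ of $W_A$ are independent, with variances $\frac12\mu_j^{-2\gamma-1}(1-e^{-2\mu_jt})$. We have $X_1(t)=p\sqrt\tau e^{-\mu_1t}+Z_1(t)$ and
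\[
X_{b_n}(t)=Z_{b_n}(t)+\int_0^te^{-(t-s)/T}\sin(X_1(s))\,\chi_s\big(e^{-s/\tau}+Z_{a_n}(s)\big)ds,
\]
where $\chi_s\in[0,1]$ depends only on the $Z_{a_i}$. The term containing $Z_{a_n}$ contributes at most $T\tau^{\gamma-1}=o(T)$ to $\tau^{-3/2}X_{b_n}(t)$ in $L^1$, uniformly in $t$. Dropping it and integrating out $Z_{b_n}$, we get
\[
u_n(x^p)=\int_0^{+\infty}e^{-\lambda t}\exp\Big(-\frac{T^{2\gamma+1}}{4\tau^3}(1-e^{-2t/T})\Big)\E[\sin y(t)]\,dt+o(T),
\]
where
\[
y(t):=e^{-t/T}\int_0^{t/\tau}e^{-(1-\tau/T)s}\,\tau^{-1/2}\sin(X_1(\tau s))\,\chi_{\tau s}\,ds .
\]

For large $n$ we have $\E[|y(t)|]\le C_pe^{-t/T}$. As $n\to\infty$, $\chi_{\tau s}\to1$ in probability, and $\tau^{-1/2}X_1(\tau\,\cdot)$ converges in law to $p$ plus a multiple of a Brownian motion. So, for fixed $\theta>0$, $y(\theta T)$ converges in law to $e^{-\theta}(p+\xi)$, with $\xi$ a centred Gaussian variable whose law does not depend on $p$. By dominated convergence,
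\[
T^{-1}u_n(x^p)\longrightarrow V(p):=\int_0^{+\infty}q(\theta)\sin(pe^{-\theta})\,d\theta,
\]
for a function $0<q\le1$ independent of $p$. Since $V'''(0)<0$, we have $\Delta^3_pV(0)\ne0$ for some $p$. Hence $\|u_n\|_{R,2+\alpha}\ge cT\tau^{-1-\alpha/2}$ for large $n$.

The ratios of this lower bound to the two bounds in \eqref{fn} are of order $\tau^{3(\beta-\beta_*)/2}$ and $(T/\tau)^{1+\alpha/2}$. Both tend to infinity. By the closed graph theorem, $f\mapsto u$ cannot map $\BUC^\alpha_R(\X)\cap\BUC^\beta(\X)$ into $\BUC_R^{2+\alpha}(\X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(iii)]
The system is solved by direct integration, and Hypotheses \ref{H2} follow at once, with $\eta=\zeta=1$. Let $R_0e_j=r_jg_j$, $j\ge0$, be a singular value decomposition with $r_0\ge r_1\ge\cdots$. Put $q:=2/p$. Since $R_0\notin\LL_p$, we have $r_d\ge d^{-q}$ for infinitely many $d$. We let $d\to\infty$ along these values and set $\mu:=d^{1/7}$.

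For $x=(x^1,x^2,x^3)\in\X$ define $m\in\R$, $a,b\in\R^d$ and $G\in\R^{d\times d}$ by
\[
m:=\frac{\langle x^2,g_0\rangle}{r_0},\quad a_j:=\frac{\langle x^3g_0,g_j\rangle}{\sqrt d\,r_0r_j},\quad b_j:=\frac{\langle x^2,g_j\rangle}{\sqrt d\,r_j},\quad G_{ij}:=\frac{\langle x^3g_i,g_j\rangle}{d\,r_ir_j},
\]
for $1\le i,j\le d$. These are linear functions of $x$ of norm at most $d^{2q}$. On the set $\mathcal S$ where $G$ is symmetric and non-negative and $|a|,|b|\le\mu$, let
\[
\Theta(x):=\mu\big(m-\mu^2\langle a,(\Id+\mu^2G)^{-1}b\rangle\big).
\]
By the resolvent identity, $\Theta$ has Lipschitz constant at most $C\mu^7d^{2q}=Cd^{2q+1}$. Extend it to $\X$ with the same constant.

We claim that $\Theta$ recovers the initial point. Fix $t>0$, let $h:=(R_0e_0,0,0)$, and start from $sh$ with $|s|\le1$. Write $W^j:=\langle W,e_j\rangle$ and $w:=s+W^0$. Define $S:L^2(0,t)\to\R^d$ by $(S\phi)_j:=d^{-1/2}\int_0^t\phi W^j$. At the point $X(t,sh)$,
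\[
m=\langle w,1\rangle,\qquad a=Sw,\qquad b=S1,\qquad G=SS^* .
\]
Since $\E[\|S\|_{\LL_2}^2]=t^2/2$, this point is in $\mathcal S$ with probability tending to $1$. In that case
\[
\Theta(X(t,sh))=\mu\big\langle w,(\Id+\mu^2S^*S)^{-1}1\big\rangle_{L^2(0,t)} .
\]
The operator $S^*S$ has kernel $d^{-1}\sum_{j=1}^dW^j(r)W^j(r')$. If $K$ is the operator with kernel $r\wedge r'$, then $\E[\|S^*S-K\|_{\LL_2}^2]\le C_t/d$. Replacing $S^*S$ by $K$ thus causes an error of order $\mu^3d^{-1/2}=\mu^{-1/2}$ in probability.

The function $\phi:=(\Id+\mu^2K)^{-1}1$ solves $\phi''=\mu^2\phi$ with $\phi(0)=1$ and $\phi'(t)=0$. Hence
\[
\phi(r)=\frac{\cosh(\mu(t-r))}{\cosh(\mu t)}\le2e^{-\mu r},\qquad
\mu\langle w,\phi\rangle=s\tanh(\mu t)+\mu\langle W^0,\phi\rangle .
\]
The last term is of order $\mu^{-1/2}$ in $L^1$. So $\mu^{1/2}(\Theta(X(t,sh))-s)$ is bounded in probability, uniformly in $|s|\le1$.

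Let $f_d:=1\wedge(\mu^{1/4}|\Theta|)$ and $s_d:=\mu^{-1/4}=d^{-1/28}$. For each $t>0$ we get $P(t)f_d(0)\to0$ and $P(t)f_d(s_dh)\to1$. The corresponding solutions therefore satisfy $u_d(s_dh)-u_d(0)\to1/\lambda$. On the other hand, $\|f_d\|_\beta\le Cd^{(2q+2)\beta}$. If $\beta<1/(56(q+1))$, the linear functionals $f\mapsto(u(s_dh)-u(0))/s_d$ have unbounded norms on $\BUC^\beta(\X)$. By the uniform boundedness principle they are unbounded at some $f$, and then $u$ has no derivative at $0$ in the direction $h$.
\end{proof}

\section{Examples}\label{sec8}

\subsection*{Heat equations and systems}
Let $A$ be the Dirichlet Laplacian on $L^2([0,1]^D;\R^n)$ and $F(x):=b\circ x$, with $b:\R^n\to\R^n$ Lipschitz continuous. For $R=(-A)^{-\gamma}$, with $\gamma\ge0$ and $\gamma>(D-2)/4$, Hypotheses \ref{H1} hold (see \cite[Chapter 5]{DPZ14}) and Theorem \ref{thmB} applies. By Weyl's law, $A$ satisfies the spectral assumption of Theorem \ref{thmD}(ii). Theorem \ref{thmA}(b) applies to every Hilbert--Schmidt $R$, and for $D=1$ to every bounded $R$. This includes white noise acting on one component of the system, or only on a measurable subset of the interval.

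\subsection*{The Navier--Stokes equations}
Let $\X_m$ be the space of divergence-free fields with mean zero in $H^{2m}(\mathbb T^2;\R^2)$. Let $B(x):=\nu\Delta x-\mathsf P(x\cdot\nabla x)$, where $\nu>0$ and $\mathsf P$ is the Leray projection. Take any $R\in\LL(U;\X_0)$ whose range consists of smooth fields. By the closed graph theorem, $R$ is bounded into every $\X_m$. The $i$-th singular value of the embedding $\X_{m+j}\subseteq\X_m$ is $O(i^{-j})$, so \eqref{schatten} holds.

Hypothesis \ref{H2}(i) holds because $B:\X_{m+1}\to\X_m$ is a continuous polynomial, and (ii) is classical \cite[Section 2.4]{KS12}. For (iii), let $m\ge2$ and $y:=X-RW$. The usual energy estimate gives $\frac d{dt}|y|_m^2\le C(1+|y|_m^3)$ as long as $|RW|_{m+1}\le1$. Finally, (iv) follows from the standard bounds
\begin{gather*}
|X(t,x)-X(t,x')|_0\le|x-x'|_0\exp\Big(C\int_0^t\|\nabla X(s,x)\|^2_{L^2}ds\Big),\\
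\E\Big[\exp\Big(\eps\int_0^t\|\nabla X(s,x)\|^2_{L^2}ds\Big)\Big]\le Ce^{C(t+|x|_0^2)},
\end{gather*}
the second of which holds for small $\eps>0$ \cite[Section 2.4]{KS12}.

Thus, for every viscosity, every $\lambda>0$, every smooth noise and every $f\in\BUC^\alpha(\X)$, the solution of the Kolmogorov equation is of class $C^{2+\alpha}$ along the forced directions at every smooth velocity field. In particular, the forced modes need not satisfy the generating condition of \cite{HM06}.

\subsection*{The sine-Gordon equation}
Theorem \ref{thmC} needs no parabolicity. Take $\X_m:=H^{m+1}(\mathbb T)\times H^m(\mathbb T)$ and $B(x^1,x^2):=(x^2,\partial^2x^1-\sin x^1)$, with any spatially smooth noise. The linear part generates a group on each $\X_m$. The nonlinearity is smooth on each $\X_m$ and globally Lipschitz on $\X_0$, and it maps bounded sets of $\X_m$ to bounded sets of $\X_{m+1}$. Hypotheses \ref{H2} follow from Duhamel's formula for $X-RW$, by induction on $m$.

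\appendix

\section{A result about finite differences}\label{app}

\begin{lemm}\label{diff}
Let $n,k\in\N$, $\alpha\in(0,1)$ and $k>n+\alpha$. Let $g:\mathbb B\to\R$ be continuous, with $|g|\le\K$ and $|\Delta_h^kg(y)|\le\K\|h\|_R^{n+\alpha}$ whenever $y,y+kh\in\mathbb B$. Then $g\in C^{n+\alpha}(\mathbb B)$, with norm at most $C(n,k,\alpha)\K$.

Consequently, if $\varphi\in\BUC(\X)$, $\|\varphi\|_\infty\le\K$ and $\omega_k(\varphi,r)\le\K r^{n+\alpha}$ for $r\le r_0$, then $\varphi\in\BUC_R^{n+\alpha}(\X)$ and $\|\varphi\|_{R,n+\alpha}\le C(n,k,\alpha,r_0)\K$.
\end{lemm}

\begin{proof}
In finite dimension the first statement is the classical description of H\"older spaces on a ball by differences \cite[Theorem 1.118]{Tri06}, with a constant that also depends on the dimension. Apply it to the restrictions of $g$ to the linear subspaces of dimension at most $n+2$. For $i\le n$, the directional derivatives $\partial_{h_1}\cdots\partial_{h_i}g(y)$ then exist. Their multilinearity, their bounds, the H\"older estimate for $i=n$ and the estimates of their Taylor remainders each involve at most $n+2$ vectors. So these properties hold in $H_R$ with uniform constants, which gives Fr\'echet differentiability and the stated bound.

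For the second statement, apply the first to $\varphi(x+\cdot)$ for every $x\in\X$. Only the uniform continuity of the derivatives on $\X$ remains to be shown. For $y\in\X$, the usual interpolation inequality, applied to $\varphi(\cdot+y)-\varphi$ on affine subspaces of dimension at most $n$, gives
\[
\sup_{x\in\X}\|\D_R^i\varphi(x+y)-\D_R^i\varphi(x)\|\le C\K^{i/(n+\alpha)}\|\varphi(\cdot+y)-\varphi\|_\infty^{1-i/(n+\alpha)} .
\]
The right side tends to zero with $\|y\|$.
\end{proof}

\end{document}
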